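\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Egorov ideals, rapid filters and medial limits}
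\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35, 28A20. Secondary: 03E17, 40A35}

\begin{abstract}
We study Egorov's theorem and the interchange of limits and integrals for arbitrary ideals on $\omega$. We show that, consistently with $\cof(\cN)=\aleph_1$, every ideal either is Rudin-Keisler above $\Fin$ or fails both Egorov's theorem and the dominated convergence theorem. In particular, ZFC does not decide whether $\Fin$ is the least Egorov ideal, and there may be no medial limit although there are rapid ultrafilters. In the opposite direction, we construct a medial limit in the Laver model and in the Mathias model, where there are no rapid filters. Thus the existence of rapid filters and the existence of medial limits are independent of each other.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\lambda$ is the Lebesgue measure on $[0,1]$. By Egorov's theorem, a pointwise convergent sequence of measurable functions on $[0,1]$ converges uniformly once a set of arbitrarily small measure has been discarded. We ask whether this theorem, and the interchange of limits and integrals which it yields, can hold for limits along a large ideal, such as a maximal ideal or the null ideal of a finitely additive measure.

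Given an ideal $\I$ on $\omega$, we write $\I\text{-}\lim a_n=a$ if $\{n:|a_n-a|\geq\varepsilon\}\in\I$ for every $\varepsilon>0$. Real functions $f_n$ converge to $f$:
\begin{itemize}
\item \emph{$\I$-pointwise}, if $\I\text{-}\lim f_n(t)=f(t)$ for every $t$;
\item \emph{$\I$-uniformly on $M$}, if $\I\text{-}\lim\sup_{t\in M}|f_n(t)-f(t)|=0$;
\item \emph{$\I$-in measure}, if $\I\text{-}\lim\lambda(\{t:|f_n(t)-f(t)|\geq\varepsilon\})=0$ for every $\varepsilon>0$.
\end{itemize}

We use the following two notions.

\begin{definition}[see \cite{Kwela}]
An ideal $\I$ is \emph{Egorov} if, whenever measurable functions $f_n$ on $[0,1]$ converge $\I$-pointwise to a measurable function and $\eta>0$, the convergence is $\I$-uniform on some measurable set $M$ with $\lambda(M)>1-\eta$.
\end{definition}

\begin{definition}[see \cite{Meyer} and {\cite[\S538]{Fremlin}}]
\label{def-medial}
A \emph{medial limit} is a positive linear functional $m$ on $\ell_\infty$ which extends the usual limit and has the following property. For every Borel probability measure $\mu$ on $[0,1]^\omega$, the restriction of $m$ to $[0,1]^\omega$ is $\mu$-measurable and
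\begin{equation}\label{bary}
\int m(x)\,d\mu(x)=m\left(\Big(\int x(n)\,d\mu(x)\Big)_{n\in\omega}\right).
\end{equation}
\end{definition}

Ideal versions of Egorov's theorem were studied by Kadets and Leonov in \cite{KL}, by Mro\.{z}ek in \cite{Mrozek} and by Kwela in \cite{Kwela}. Kwela described the non-pathological $\mathbf{\Sigma}^0_2$ Egorov ideals and proved that the class of Egorov ideals is closed downward in the Rudin-Keisler order. By the Jalali-Naini--Talagrand theorem (see \cite[Section 4.1]{BJ}), every ideal with the Baire property is Rudin-Keisler above the ideal $\Fin$ of finite sets. Hence $\Fin$ is the least Borel Egorov ideal. Maximal ideals and null ideals of finitely additive measures are not above $\Fin$, and for them the matter becomes set-theoretic.

There are two classical devices, both going back to Mokobodzki, which turn convergence in measure into convergence almost everywhere: rapid filters \cite{Mokobodzki} and medial limits \cite{Meyer}. Both exist under CH and, more generally, under $\cov(\cM)=\mathfrak{c}$ (see \cite[\S538]{Fremlin}). Miller proved in \cite{Miller} that the Laver model has no rapid filters. Larson proved in \cite{Larson} that the Filter Dichotomy excludes medial limits; it also excludes rapid filters (see \cite{Blass}). These results leave open whether either device can exist without the other.

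Our first main result (Theorem \ref{thm-dichotomy}) says that the following dichotomy is consistent with $\cof(\cN)=\aleph_1$:
\begin{quote}
for every ideal $\I$ on $\omega$, either $\Fin\leq_{RK}\I$, or there is $Y:\omega\to2^\omega$ such that $Y^{-1}[T]\in\I$ for every nowhere dense $T\subseteq 2^\omega$.
\end{quote}
For maximal ideals this is Shelah's theorem that there may be no nowhere dense ultrafilter \cite{ShelahNwd}. The dichotomy implies that $\Fin$ is the least Egorov ideal and that there are no medial limits. On the other hand, $\cof(\cN)=\aleph_1$ provides rapid ultrafilters. Our second main result (Theorem \ref{thm-Laver}) says that there is a medial limit in the Laver model and in the Mathias model. So neither device implies the other. The second result also shows that these two models cannot serve to solve Fremlin's problem \cite[538Z]{Fremlin}, which asks for a model without measure-converging filters.

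The forcing for the first result is a relative of those used by Shelah \cite{ShelahNwd} and, for measures with the additive property, by Mekler \cite{Mekler}. The idea of tying together the coordinates in a set from the ideal is Shelah's. Our conditions tie coordinates by equality only, and the fusion argument needs nothing beyond $\Fin\not\leq_{RK}\I$. The second result uses Mokobodzki's convex combinations and the analysis of names by pure decision, as in \cite{Miller}. Note that Larson's theorem excludes even the functionals which are universally measurable but do not satisfy \eqref{bary}. We make no claim about those.

Section \ref{sec:prelim} fixes the notation and lists the facts on forcing that we need. In Section \ref{sec:char} we give examples and characterize the existence of a medial limit by an Egorov-type property of a filter. The dichotomy and its consequences are proved in Section \ref{sec:RK}. In Section \ref{sec:sums} we form sums of the filters from Section \ref{sec:char}, and in Section \ref{sec:Laver} we use them to prove the second main result.

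\section{Preliminaries}
\label{sec:prelim}

We write $\chi_A$ for the characteristic function of $A$, and $[u]$ for the set of elements of $2^\omega$ extending a finite word $u$. ``Almost all $n$'' means all but finitely many. For the cardinals $\mathfrak{d}$, $\cov(\cM)$ and $\cof(\cN)$ see \cite{BJ}.

\subsection{Ideals}

Ideals on a countable set are proper and contain all finite sets. We write $\J\leq_{RK}\I$ if there is $f:\omega\to\omega$ with $A\in\J\Leftrightarrow f^{-1}[A]\in\I$ for all $A\subseteq\omega$. Thus $\Fin\not\leq_{RK}\I$ means:
\begin{equation}\label{star}
\text{if all fibers of }f:\omega\to\omega\text{ are in }\I,\text{ then }f^{-1}[J]\in\I\text{ for some infinite }J.
\end{equation}
An ideal $\I$ is \emph{ccc} if every family of sets outside $\I$ with pairwise intersections in $\I$ is countable. Maximal ideals are ccc. So is the null ideal of a finitely additive probability measure on $\cP(\omega)$ vanishing on finite sets, and in particular the ideal $\{A:m(\chi_A)=0\}$ of a medial limit $m$.

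A filter on $\omega$ containing the cofinite sets is \emph{rapid} if the increasing enumerations of its members form a dominating family. If $\mathfrak{d}=\aleph_1$, then there is a rapid ultrafilter (see \cite[Section 4.6]{BJ}).

\subsection{Iterations}

A forcing extension $W\subseteq W'$ has the \emph{Sacks property} if for every $f\in\omega^\omega\cap W'$ there is $(S_k)_{k\in\omega}\in W$ with $|S_k|\leq2^k$ and $f(k)\in S_k$ for all $k$. It has the \emph{Laver property} if this holds for all $f$ bounded by a function from $W$.

Let $S$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. By an \emph{iteration} we mean a countable support iteration of length $\omega_2$, over a model $V$ of CH, of proper forcings of size at most $\aleph_1$. We write $V_\alpha$ for the model obtained after $\alpha$ steps. The following facts are standard (see \cite[Chapters III and VI]{ShelahPIF} and \cite[Chapter 6]{BJ}).
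\begin{itemize}
\item[(I1)] The iteration is proper and $\aleph_2$-cc, and CH holds in $V_\alpha$ for $\alpha<\omega_2$.
\item[(I2)] If $\alpha\in S\cup\{\omega_2\}$, then every real of $V_\alpha$ lies in some $V_\beta$, $\beta<\alpha$.
\item[(I3)] If all iterands have the Sacks (Laver) property, then so does $V_\alpha\subseteq V_\beta$ for $\alpha<\beta\leq\omega_2$. In the Sacks case $\cof(\cN)=\aleph_1$ holds in $V_{\omega_2}$.
\item[(I4)] If $\diamondsuit(S)$ holds in $V$, then along with the iteration one can define sets $\I_\alpha\in V_\alpha$, $\alpha\in S$, such that for every $\I\subseteq\cP(\omega)$ in $V_{\omega_2}$ we have $\I_\alpha=\I\cap V_\alpha$ for stationarily many $\alpha$.
\end{itemize}
For (I4), enumerate in type $\omega_2$, in order of appearance, a dense set of conditions $p_\zeta$ and names $\dot x_\xi$ for all subsets of $\omega$. Let the diamond sequence guess the relation $\{(\zeta,\xi):p_\zeta\Vdash\dot x_\xi\in\dot\I\}$. By the $\aleph_2$-cc, for all $\alpha\in S$ in some club the restriction of this relation to $\alpha\times\alpha$ codes a name for $\I\cap V_\alpha$.

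\subsection{Laver and Mathias forcing}

A \emph{Laver tree} is a tree of strictly increasing finite sequences of natural numbers with a stem, such that every node extending the stem has infinitely many immediate successors. It is a \emph{Mathias tree} if the nodes extending the stem are obtained by appending all increasing sequences from one infinite set, the reservoir. Laver and Mathias forcing consist of these trees, ordered by inclusion. We write $\ell$ for the generic branch and $T_s$ for the tree of nodes of $T$ comparable with $s$. Both forcings are proper, have the Laver property and satisfy the following (see \cite[Sections 7.3 and 7.4]{BJ}).
\begin{itemize}
\item[(L1)] If $T$ forces that $\dot a$ belongs to a given finite set of the ground model, then some $T'\leq T$ with the same stem decides $\dot a$.
\item[(L2)] For each $h:\omega^{<\omega}\to\omega$ of the ground model, $\ell(n)\geq h(\ell\rest n)$ for almost all $n$.
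\end{itemize}
The \emph{Laver model} and the \emph{Mathias model} are obtained by iterating these forcings. Neither contains a rapid filter (see \cite{Miller} and \cite{BJ}).

\section{Characterizations and examples}
\label{sec:char}

\begin{proposition}
\label{prop-ccc}
If $\I$ is ccc, then $\Fin\not\leq_{RK}\I$.
\end{proposition}

\begin{proof}
Let all fibers of $f$ be in $\I$, and let $J$ range over an uncountable almost disjoint family of infinite subsets of $\omega$. The sets $f^{-1}[J]$ have pairwise intersections in $\I$, so one of them is in $\I$.
\end{proof}

The next example is essentially known; compare the discussion of measure-centering ultrafilters in \cite[\S538]{Fremlin}.

\begin{proposition}
\label{prop-selective}
The ideal $\I$ dual to a selective ultrafilter $\U$ is Egorov.
\end{proposition}

\begin{proof}
By the criterion of Kadets and Leonov (see \cite[Theorem 3.3]{Kwela}), it is enough to take $\eta>0$ and measurable sets $X_n$ with $\chi_{X_n}\to0$ $\I$-pointwise, and to find $A\in\U$ with $\lambda(\bigcup_{n\in A}X_n)\leq\eta$. Choose compact $K_n\subseteq X_n$ with $\lambda(K_n)\geq\lambda(X_n)/2$. Let $\mathcal{D}$ consist of the infinite $A$ such that
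$$\sum_{n\in A}\lambda(X_n)\leq\eta\qquad\text{or}\qquad\bigcap_{n\in A}K_n\neq\emptyset.$$
This family is Borel and closed under infinite subsets. Every infinite $B$ has a subset in $\mathcal{D}$: if $\liminf_{n\in B}\lambda(X_n)>0$, then some point lies in $K_n$ for infinitely many $n\in B$, and otherwise the first alternative can be achieved. By Mathias's theorem \cite{Mathias}, a selective ultrafilter meets every such family. For $A\in\U\cap\mathcal{D}$ the second alternative contradicts $\chi_{X_n}\to0$, so the first one holds.
\end{proof}

We say that an ideal $\I$ has \emph{property (N)} if there is $Y:\omega\to2^\omega$ with $Y^{-1}[T]\in\I$ for every nowhere dense $T\subseteq2^\omega$. For a maximal ideal this says exactly that the dual ultrafilter is not nowhere dense.

\begin{proposition}
\label{prop-N}
If $\I$ has property (N), then there are Borel sets $Z_n\subseteq[0,1]$ with $\lambda(Z_n)>\frac12$ such that $\chi_{Z_n}\to0$ $\I$-pointwise. Consequently, $\I$ is not Egorov, and no medial limit vanishes on $\{\chi_A:A\in\I\}$.
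\end{proposition}

\begin{proof}
Regard $2^\omega$ as a group. Fix a closed nowhere dense $F\subseteq2^\omega$ of Haar measure greater than $\frac12$, and let $\pi:[0,1]\to2^\omega$ be the binary expansion. Put $Z_n=\pi^{-1}[F+Y(n)]$. Then $\lambda(Z_n)>\frac12$, and for every $t$ we have
$$\{n:t\in Z_n\}=Y^{-1}[F+\pi(t)]\in\I.$$
A set of measure greater than $\frac12$ meets every $Z_n$, so $\I$ is not Egorov. If a medial limit $m$ vanished on $\I$, then \eqref{bary}, applied to the distribution of $(\chi_{Z_n})_{n\in\omega}$, would give $0=m((\lambda(Z_n))_{n\in\omega})\geq\frac12$.
\end{proof}

We now describe medial limits in terms of filters. Let $Q$ be the countable set of finitely supported probability measures on $\omega$ with rational weights, and let $Q_n$ consist of those supported in $[n,\infty)$. A set $C\subseteq Q$ is \emph{convex} if it is closed under convex combinations with rational coefficients. For $x\in[0,1]^\omega$ and a Borel probability measure $\mu$ on $[0,1]^\omega$ put
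$$\nu(x)=\sum_k\nu(k)x(k),\qquad\osc_C(x)=\sup_{\nu,\nu'\in C}|\nu(x)-\nu'(x)|,\qquad\|C\|_\mu=\int\osc_C\,d\mu,$$
with $\osc_\emptyset=0$. Passing to the convex hull does not change $\osc_C$. If $C$ is finite, then $\osc_C$ is continuous. In general $\|C\|_\mu$ is the supremum of $\|E\|_\mu$ over finite $E\subseteq C$. Hence, for $\mu$ on $2^\omega$ given by its values on cylinders, $\|C\|_\mu$ is absolute between the models we consider.

\begin{definition}
A proper filter $\F$ on $Q$ is \emph{medial} if:
\begin{itemize}
\item[(M1)] it has a base of convex sets;
\item[(M2)] $Q_n\in\F$ for all $n$;
\item[(M3)] for all $\mu$ and $\varepsilon>0$ there is $C\in\F$ with $\|C\|_\mu<\varepsilon$.
\end{itemize}
\end{definition}

It suffices to check (M3) for measures on $2^\omega$. Indeed, for $x\in[0,1]^\omega$ let $x^u=\chi_{\{k:\,x(k)>u\}}$. Then $\nu(x)=\int_0^1\nu(x^u)\,du$, so $\|C\|_\mu\leq\|C\|_{\mu'}$, where $\mu'$ is the image of $\mu\times\lambda$ under $(x,u)\mapsto x^u$.

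The following is probably folklore.

\begin{theorem}
\label{thm-char}
There is a medial limit if and only if there is a medial filter. In particular, medial filters exist under CH.
\end{theorem}

\begin{proof}
Let $\F$ be medial. By (M3) for point masses, $m(x)=\lim_{\nu\to\F}\nu(x)$ exists for all $x\in[0,1]^\omega$, and so for all bounded $x$. This is a positive linear functional, and it extends the usual limit by (M2). Given $\mu$, choose $C_j\in\F$ with $\|C_j\|_\mu<2^{-j}$. For $\nu\in C_j$ we have $|m(x)-\nu(x)|\leq\osc_{C_j}(x)$. Since $\osc_{C_j}\to0$ almost everywhere, $m$ is $\mu$-measurable. Moreover, if $b(n)=\int x(n)\,d\mu$, then $|\int m\,d\mu-\nu(b)|\leq2^{-j}$ for all $\nu\in C_j$. This gives \eqref{bary}.

Conversely, let $m$ be a medial limit. For $\varepsilon>0$, $n\in\omega$ and a nonempty compact $K\subseteq[0,1]^\omega$ on which $m$ is continuous, consider the convex set
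$$C(K,\varepsilon,n)=\Big\{\nu\in Q_n:\ \sup_{x\in K}|\nu(x)-m(x)|<\varepsilon\Big\}.$$
If it were empty, the Hahn-Banach theorem in $C(K)$ would give a signed measure $\sigma$ on $K$ with $\int m\,d\sigma>\sup_{k\geq n}\int x(k)\,d\sigma$. This is impossible, since \eqref{bary} extends to $\sigma$ by linearity. The admitted sets $K$ are closed under finite unions, so the sets $C(K,\varepsilon,n)$ generate a filter satisfying (M1) and (M2). Given $\mu$, Lusin's theorem provides such a $K$ with $\mu(K)>1-\varepsilon$, and then $\|C(K,\varepsilon,0)\|_\mu\leq3\varepsilon$.

The last assertion follows from Mokobodzki's theorem that CH yields a medial limit \cite{Meyer}.
\end{proof}

\begin{remark}
Condition (M3) is the conclusion of Egorov's theorem with no hypothesis of convergence. Let $f_k:[0,1]\to[0,1]$ be any measurable functions and let $\mu$ be the distribution of $f=(f_k)_{k\in\omega}$. Choose $C_j\in\F$ with $\|C_j\|_\mu<\eta4^{-j-1}$. The set $M$ of all $t$ with $\osc_{C_j}(f(t))\leq2^{-j}$ for every $j$ has measure greater than $1-\eta$. On $M$ the means $\sum_k\nu(k)f_k$, $\nu\in Q$, converge uniformly with respect to the ideal dual to $\F$.
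\end{remark}

\section{Ideals which are not Rudin-Keisler above \texorpdfstring{$\Fin$}{Fin}}
\label{sec:RK}

In this section we show that property (N) can be forced for all ideals satisfying \eqref{star} at once. First we treat a single ideal $\I$.

\begin{definition}
Let $p=(h_p,y_p)$, where $h_p:\omega\to\omega$ and $y_p:\omega\to2^\omega$. Denote by $[p]$ the set of all $Y:\omega\to2^\omega$ such that:
\begin{itemize}
\item[(C1)] $Y(n)(l)=y_p(n)(l)$ whenever $l\geq h_p(n)$;
\item[(C2)] $Y(n)(l)=Y(n')(l)$ whenever $l<h_p(n)=h_p(n')$.
\end{itemize}
The forcing $\bP(\I)$ consists of all $p$ such that $y_p\in[p]$ and all fibers of $h_p$ are in $\I$. We put $q\leq p$ if $y_q\in[p]$, $h_q\leq h_p$ and $h_q$ is constant on each fiber of $h_p$.
\end{definition}

Thus $p$ determines $Y(n)$ from the position $h_p(n)$ on, and requires the undetermined initial parts to agree within each fiber. If $q\leq p$, then $[q]\subseteq[p]$, so $\leq$ is a preorder.

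For $k\in\omega$ let $p^{(k)}\leq p$ be obtained from $p$ by changing all values of $h_p$ that are at most $k$ to $0$. These extensions show that, for each $n$, the conditions with $h_p(n)=0$ are dense. So a generic filter $G$ defines $Y_G:\omega\to2^\omega$ by $Y_G(n)=y_p(n)$, where $p\in G$ and $h_p(n)=0$. This function satisfies (C1) for every $p\in G$.

\begin{lemma}
\label{lem-fusion}
Suppose that $\Fin\not\leq_{RK}\I$. Let $p\in\bP(\I)$ and let $D_0\supseteq D_1\supseteq\dots$ be dense open sets. Then there are $q\leq p$ and sets $E_j\subseteq D_j$, predense below $q$, with $|E_j|\leq2^{j(j+1)/2}$. If $\I$, $p$ and each $D_j$ belong to a countable elementary submodel $M$ of a large $H(\theta)$, then we can have $E_j\subseteq M$ for all $j$.
\end{lemma}

\begin{proof}
We construct conditions $p=p_0\geq p_1\geq\dots$, where $p_i=(h_i,y_i)$. Write
$$U_i=h_i^{-1}[\{0\}],\qquad N_i=U_{i+1}\setminus U_i.$$
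These sets are in $\I$. An \emph{$i$-pattern} is a sequence $\sigma=(\sigma_e)_{e<i}$ in which $\sigma_e$ is a binary word of length at most $e$. There are finitely many $i$-patterns. For $r\leq p_i$, let $r^\sigma$ be obtained from $r$ by overwriting the beginning of $y_r(n)$ with $\sigma_e$, for all $e<i$ and $n\in N_e$. This is a condition, because $h_r=0$ on $U_i$. We require:
\begin{itemize}
\item[(a)] $p_{i+1}^\sigma\in D_i$ for every $i$-pattern $\sigma$;
\item[(b)] $h_i\geq i$ outside $U_i$, and $i\in U_{i+1}$.
\end{itemize}

Suppose that $p_i$ is given. For each $i$-pattern $\sigma$, the set $\{r\leq p_i:r^\sigma\in D_i\}$ is open and dense below $p_i$. Indeed, given $r\leq p_i$, take $r'\leq r^\sigma$ in $D_i$ and restore the values of $y_r$ on $U_i$. The resulting condition $r''$ satisfies $r''\leq r$ and $(r'')^\sigma=r'$. Take $r$ in the intersection of these finitely many sets and put $p_{i+1}=r^{(k)}$, where $k=\max\{i,h_r(i)\}$. Then (a) and (b) hold. If $M$ is given, each step can be made inside $M$.

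The sets $U_0,N_0,N_1,\dots$ partition $\omega$. Define $y_\infty(n)=y_i(n)$ for any $i$ with $n\in U_i$. Then $y_\infty\in[p_i]$ for all $i$. By \eqref{star} there is an infinite set $J=\{i_0<i_1<\dots\}$ with $\bigcup_{e\in J}N_e\in\I$. Put
$$k(e)=\begin{cases}0,&\text{if }e\in J,\\ |J\cap[0,e)|,&\text{if }e\notin J.\end{cases}$$
Let $h_q$ be $0$ on $U_0$ and $k(e)$ on $N_e$. Let $y_q(n)$ be $y_\infty(n)$ with its first $h_q(n)$ entries replaced by zeros. Each fiber of $h_q$ is covered by $U_0\cup\bigcup_{e\in J}N_e$ and finitely many sets $N_e$. Hence $q\in\bP(\I)$.

\smallskip
\emph{Claim.} Suppose that $r\leq q$ and $h_r=0$ on $U_i$. Let $y$ be equal to $y_r$ on $U_i$ and to $y_i$ elsewhere. Then $r\leq(h_i,y)$.

There is nothing to check on $U_i$. Let $n\in N_e$ with $e\geq i$. By (b),
$$h_r(n)\leq h_q(n)\leq e\leq h_e(n)\leq h_i(n).$$
So for $l\geq h_i(n)$ we get $y_r(n)(l)=y_\infty(n)(l)=y_i(n)(l)$, which is (C1). Now let $h_i(n')=h_i(n)$. Then all later $h_{i'}$ agree at $n$ and $n'$, so $n'\in N_e$. Hence $h_q(n')=h_q(n)$ and $h_r(n')=h_r(n)$. Finally, let $l<h_i(n)$. If $l<h_q(n)$, then $y_r(n)(l)=y_r(n')(l)$ because $y_r\in[q]$. Otherwise these two entries equal $y_\infty(n)(l)$ and $y_\infty(n')(l)$, which agree because $y_\infty\in[p_i]$. This gives (C2) and proves the Claim.
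\smallskip

The Claim for $i=0$ and $r=q$ gives $q\leq p$. Now fix $j$. For a sequence $v=(v_0,\dots,v_j)$ with $v_k\in\{0,1\}^k$, consider the $i_j$-pattern $\sigma(v)=(v_{k(e)})_{e<i_j}$. Let $E_j$ be the set of all conditions $p_{i_j+1}^{\sigma(v)}$. Then $|E_j|\leq2^{j(j+1)/2}$, and $E_j\subseteq D_{i_j}\subseteq D_j$ by (a). If $M$ is given, then $E_j\subseteq M$.

To see that $E_j$ is predense below $q$, let $r\leq q$. Since $h_r\leq h_q\leq j$ on $U_{i_j+1}$, after replacing $r$ by $r^{(j)}$ we have $h_r=0$ on this set. As $y_r\in[q]$, there is $v$ such that $y_r(n)$ begins with $v_k$ whenever $h_q(n)=k\leq j$. Recall that $h_q=0$ on $U_0\cup N_{i_j}$. Therefore the condition $(h_i,y)$ from the Claim, for $i=i_j+1$, is precisely $p_{i_j+1}^{\sigma(v)}$. So $r$ extends an element of $E_j$.
\end{proof}

\begin{lemma}
\label{lem-proper}
If $\Fin\not\leq_{RK}\I$, then $\bP(\I)$ is proper and has the Sacks property.
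\end{lemma}

\begin{proof}
For properness, apply Lemma \ref{lem-fusion} with $D_j$ equal to the intersection of the first $j+1$ dense open sets of $M$. The resulting $q$ is $M$-generic.

Let $\dot f$ be a name for an element of $\omega^\omega$ and put $l_j=j(j+1)/2$. Apply Lemma \ref{lem-fusion} with $D_j$ equal to the set of conditions deciding $\dot f\rest l_{j+1}$. For $l_j\leq l<l_{j+1}$, the condition $q$ forces $\dot f(l)$ to be one of the at most $2^{l_j}\leq2^l$ values decided by elements of $E_j$.
\end{proof}

\begin{lemma}
\label{lem-nwd}
Let $\I$ be an ideal in $W$ and let $G$ be $\bP(\I)$-generic over $W$. Suppose that $W[G]\subseteq W'$ and that $W\subseteq W'$ has the Sacks property. Then for every nowhere dense $T\subseteq2^\omega$ in $W'$, the set $Y_G^{-1}[T]$ is contained in an element of $\I$.
\end{lemma}

\begin{proof}
First we recall the standard way of covering $T$ by a nowhere dense set from $W$. For every $a$ and all sufficiently large $b$, some word in $\{0,1\}^{[a,b)}$ is not a restriction of any element of $T$. Every function in $\omega^\omega\cap W'$ is bounded by one from $W$. So there is in $W$ a partition of $\omega$ into consecutive finite intervals $J_i$, each carrying such a word $u_i$. Group these intervals into consecutive blocks $L_k$, where $L_k$ is the union of $2^k$ of them. Let $f(k)\in\{0,1\}^{L_k}$ be the union of the words $u_i$ with $J_i\subseteq L_k$.

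By the Sacks property there is $(S_k)\in W$ with $f(k)\in S_k\subseteq\{0,1\}^{L_k}$ and $|S_k|\leq2^k$. In $W$, choose $w\in2^\omega$ such that each element of each $S_k$ agrees with $w$ on some $J_i\subseteq L_k$. In particular this holds for $f(k)$. Hence no element of $T$ agrees with $w$ on any $L_k$.

Now work in $W$ and take any $p\in\bP(\I)$. Let $g(j)=\min L_k$, where $k$ is the largest index with $L_k\subseteq[0,j)$, and let $g(j)=0$ if there is none. The function $g$ is finite-to-one and $g(j)\leq j$. Put $h_q=g\circ h_p$, and let $y_q(n)$ be $y_p(n)$ with its first $h_p(n)$ entries replaced by those of $w$. Then $q$ is a condition and $q\leq p$. If $h_p(n)>\max L_0$, then some $L_k$ is contained in $[h_q(n),h_p(n))$, so $q$ forces that $Y_G(n)$ agrees with $w$ on $L_k$.

By density, such a $q$ lies in $G$. For the corresponding $p$ we obtain $Y_G^{-1}[T]\subseteq\{n:h_p(n)\leq\max L_0\}\in\I$.
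\end{proof}

\begin{theorem}
\label{thm-dichotomy}
If ZFC is consistent, then so is ZFC together with $\cof(\cN)=\aleph_1$ and the following statement: every ideal on $\omega$ is Rudin-Keisler above $\Fin$ or has property (N).
\end{theorem}

\begin{proof}
Start with a model of CH and $\diamondsuit(S)$, and define an iteration together with the sets $\I_\alpha$ from (I4). If $\alpha\in S$ and $\I_\alpha$ is, in $V_\alpha$, an ideal satisfying \eqref{star}, force with $\bP(\I_\alpha)$. At all other stages use the trivial forcing. By Lemma \ref{lem-proper} and (I1), the iterands are proper, have size at most $\aleph_1$ and have the Sacks property. So $\cof(\cN)=\aleph_1$ in $V_{\omega_2}$ by (I3).

Let $\I\in V_{\omega_2}$ be an ideal satisfying \eqref{star}. For each $\beta<\omega_2$ there are only $\aleph_1$ functions $f\in\omega^\omega\cap V_\beta$. Hence witnesses $J$ to \eqref{star} for all of them can be found in a single $V_{\gamma(\beta)}$ with $\gamma(\beta)<\omega_2$. By (I4) there is $\alpha\in S$ which is closed under $\gamma$ and satisfies $\I_\alpha=\I\cap V_\alpha$. By (I2), $\I_\alpha$ is an ideal satisfying \eqref{star} in $V_\alpha$. So at stage $\alpha$ we forced with $\bP(\I_\alpha)$. By (I3) and Lemma \ref{lem-nwd}, applied to $W=V_\alpha$ and $W'=V_{\omega_2}$, the function added at this stage witnesses property (N) for $\I$.
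\end{proof}

\begin{corollary}
\label{cor-model}
In the model of Theorem \ref{thm-dichotomy} there are rapid ultrafilters, and:
\begin{itemize}
\item[(a)] every Egorov ideal is Rudin-Keisler above $\Fin$, so no Egorov ideal is ccc;
\item[(b)] there is no medial limit;
\item[(c)] there is no ideal $\I$ for which, on $[0,1]$, convergence $\I$-in measure coincides with $\I$-convergence almost everywhere.
\end{itemize}
\end{corollary}

\begin{proof}
Rapid ultrafilters exist because $\mathfrak{d}\leq\cof(\cN)=\aleph_1$. Items (a) and (b) follow from Propositions \ref{prop-ccc} and \ref{prop-N}, since the null ideal of a medial limit is ccc.

For (c), if $\I$ has property (N), use the sequence $(\chi_{Z_n})$ from Proposition \ref{prop-N}. Otherwise let $f$ witness $\Fin\leq_{RK}\I$, and take intervals $X_j$ with $\lambda(X_j)\to0$ which cover every point infinitely often. The sequence $(\chi_{X_{f(n)}})_{n\in\omega}$ converges to $0$ $\I$-in measure, but it is not $\I$-convergent to $0$ at any point.
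\end{proof}

\begin{corollary}
The statement ``$\Fin$ is the least Egorov ideal in the Rudin-Keisler order'' is independent of ZFC.
\end{corollary}

\begin{proof}
It is consistent by Corollary \ref{cor-model}(a). Under CH there are selective ultrafilters, so it fails by Propositions \ref{prop-ccc} and \ref{prop-selective}.
\end{proof}

\begin{corollary}
The nonexistence of medial limits is consistent with $\mathfrak{d}=\aleph_1$ and an arbitrarily large continuum.
\end{corollary}

\begin{proof}
Let $W$ be the model of Theorem \ref{thm-dichotomy} and force over it with a measure algebra adding many random reals. This keeps $\mathfrak{d}=\aleph_1$. Suppose that a condition $b$ forces $\dot m$ to be a medial limit. For $A\in\cP(\omega)\cap W$ let $\bar m(A)$ be the expectation of $\dot m(\chi_A)$ conditional on $b$. In $W$ this is a finitely additive probability measure vanishing on finite sets, so its null ideal has property (N). Take the sets $Z_n$ from Proposition \ref{prop-N}. Then $b$ forces that the measurable function $t\mapsto\dot m((\chi_{Z_n}(t))_{n\in\omega})$ vanishes on $[0,1]\cap W$. This set has outer measure $1$ in the extension, so the function vanishes almost everywhere. But by \eqref{bary} its integral is at least $\frac12$.
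\end{proof}

\section{Sums of medial filters}
\label{sec:sums}

The next lemma builds a medial filter out of sequences of convex sets. The sets in one sequence need not be close to each other. It is enough that each of them has small oscillation, as an auxiliary medial filter does the averaging between them.

\begin{lemma}
\label{lem-sum}
Assume that there is a medial filter. Let $\cB$ be a family of sequences $\bar C=(C_n)_{n\in\omega}$ of convex subsets of $Q$ such that:
\begin{itemize}
\item[(B1)] if $\bar C\in\cB$, then $C_n\neq\emptyset$ for almost all $n$;
\item[(B2)] $\cB$ is closed under termwise intersections of two sequences;
\item[(B3)] for every $k$ there is $\bar C\in\cB$ with $C_n\subseteq Q_k$ for almost all $n$;
\item[(B4)] for every Borel probability measure $\mu$ on $2^\omega$ there is $\bar C\in\cB$ with $\sum_n\|C_n\|_\mu<\infty$.
\end{itemize}
Then there is a medial filter containing every convex set $B$ for which some $\bar C\in\cB$ satisfies $C_n\subseteq B$ for almost all $n$.
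\end{lemma}

\begin{proof}
Fix a medial filter $\G$. For convex $D\in\G$ and $\bar C\in\cB$ put
$$D*\bar C=\Big\{\sum_{n:\,a(n)>0}a(n)\nu_n:\ a\in D\text{ and }\nu_n\in C_n\text{ whenever }a(n)>0\Big\}.$$
This set is nonempty by (B1) and (M2), and it is monotone in $D$ and $\bar C$. It is also convex. Indeed, let $s\in(0,1)$ be rational and let $b=sa+(1-s)a'\in D$. Omitting terms with coefficient zero, we have
$$s\sum_na(n)\nu_n+(1-s)\sum_na'(n)\nu_n'=\sum_nb(n)\,\frac{sa(n)\nu_n+(1-s)a'(n)\nu'_n}{b(n)},$$
and the last fraction lies in $C_n$. By (B2), the sets $D*\bar C$ generate a filter $\F$ satisfying (M1). If $B$ is convex and $C_n\subseteq B$ for all $n\geq N$, then $Q_N*\bar C\subseteq B$, so $B\in\F$. In particular, (B3) gives (M2).

To check (M3), fix $\mu$ on $2^\omega$ and $\varepsilon>0$. Choose $\bar C\in\cB$ and $N$ such that $\sum_{n\geq N}\|C_n\|_\mu<\varepsilon$ and $C_n\neq\emptyset$ for $n\geq N$. Pick $\rho_n\in C_n$ for $n\geq N$. Define a continuous map $\Phi:2^\omega\to[0,1]^\omega$ by $\Phi(x)(n)=\rho_n(x)$ for $n\geq N$ and $\Phi(x)(n)=0$ for $n<N$. Let $\mu'$ be the image of $\mu$ under $\Phi$. Take a convex $D\in\G$ with $D\subseteq Q_N$ and $\|D\|_{\mu'}<\varepsilon$. For $\nu=\sum_na(n)\nu_n\in D*\bar C$ we have
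$$|\nu(x)-a(\Phi(x))|\leq\sum_{n\geq N}\osc_{C_n}(x).$$
Hence $\|D*\bar C\|_\mu\leq\|D\|_{\mu'}+2\sum_{n\geq N}\|C_n\|_\mu<3\varepsilon$.
\end{proof}

\begin{corollary}
\label{cor-sum}
If $\cH_n$, $n\in\omega$, are medial filters, then there is a medial filter containing every convex set which belongs to almost all $\cH_n$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-sum} to the family of all sequences of convex sets $C_n\in\cH_n$.
\end{proof}

\section{Medial limits without rapid filters}
\label{sec:Laver}

In this section we show that a medial filter can be extended past a Laver or Mathias real $\ell$ and past any further forcing with the Laver property. The idea is that a new measure, restricted to the first $\ell(n)$ coordinates, is controlled by an old measure which depends only on $\ell\rest n$.

Let $\Lambda_k$ be the finite set of probability measures on $2^\omega$ which are concentrated on the sequences vanishing from $k$ on, and whose point masses are fractions with denominators at most $4^{k+1}$. Convergence of measures is meant in the weak topology, which is compact and metrizable.

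\begin{lemma}
\label{lem-decision}
Let $T$ be a condition with stem $t_0$ in Laver or Mathias forcing, and suppose that $T\Vdash\dot\sigma_n\in\Lambda_{\dot\ell(n)}$ for all $n$. Then there are $T'\leq T$ with the same stem and measures $\sigma_s$, for $t_0\subsetneq s\in T'$, such that:
\begin{itemize}
\item[(a)] $T'_s\Vdash\dot\sigma_{|s|-1}=\sigma_s$;
\item[(b)] if $t_0\subseteq t\in T'$, then $\sigma_{t^\frown k}$ converges as $k\to\infty$ with $t^\frown k\in T'$.
\end{itemize}
\end{lemma}

\begin{proof}
For Laver forcing, we thin out the tree in stages $n=|t_0|,|t_0|+1,\dots$. At stage $n$ consider each node $t$ of length $n$. By (L1), replace the subtree through each $t^\frown k$ by a subtree with the same stem which decides $\dot\sigma_n$. Then keep only an infinite set of $k$ along which the decided values converge. The successors of a node of length $n$ do not change after stage $n$, so the intersection of these trees is a Laver tree as required.

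For Mathias forcing, choose $k_0<k_1<\dots$ recursively, where $k_j$ is the least element of the current reservoir. There are finitely many $s$ which end with $k_j$ and extend $t_0$ by elements of $\{k_0,\dots,k_j\}$. By (L1), shrink the reservoir above $k_j$ so that the condition with stem $s$ decides $\dot\sigma_{|s|-1}$, for each such $s$. The reservoir $\{k_j:j\in\omega\}$ gives (a). There are only countably many $t$, so a diagonal subsequence of it also gives (b).
\end{proof}

\begin{lemma}
\label{lem-extension}
Let $\F$ be a medial filter in $W$, let $\ell$ be a Laver or Mathias real over $W$, and let $W[\ell]\subseteq W'$ be an extension with the Laver property. If CH holds in $W'$, then in $W'$ there is a medial filter containing $\F$.
\end{lemma}

\begin{proof}
Consider functions $D\in W$ which assign to each nonempty increasing finite sequence $s$ a convex, possibly empty, set $D(s)\subseteq Q$. Call $D$ \emph{admissible} if for every increasing finite sequence $t$ we have
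$$\{\nu\in Q:\ \nu\in D(t^\frown k)\text{ for almost all }k\}\in\F.$$
Let $\cB\in W[\ell]$ be the family of all sequences $(D(\ell\rest(n+1)))_{n\in\omega}$ with $D$ admissible. We verify (B1)--(B4) in $W'$.

If $D$ is admissible, there is $h\in W$ with $D(t^\frown k)\neq\emptyset$ for all $k\geq h(t)$. So (B1) follows from (L2). The pointwise intersection of two admissible functions is admissible, which gives (B2). For each convex $B\in\F$ the constant function with value $B$ is admissible, which gives (B3). This also shows that the filter produced by Lemma \ref{lem-sum} will contain $\F$. A medial filter exists in $W'$ by Theorem \ref{thm-char}, so only (B4) remains.

Let $\mu\in W'$ be a Borel probability measure on $2^\omega$. For $n\in\omega$ and $k=\ell(n)$, define $w_n(u)=\lceil2^k\mu([u])\rceil$ for $u\in\{0,1\}^k$. This is one of the finitely many functions $\{0,1\}^k\to\omega$ with sum between $2^k$ and $2^{k+1}$. By the Laver property there is in $W[\ell]$ a sequence of lists of such functions, where the $n$th list has at most $2^n$ members and includes $w_n$. Add up the functions on the $n$th list and divide by the total, which is at most $2^{n+k+1}\leq4^{k+1}$. Identifying each word with its extension by zeros, we obtain a sequence $(\sigma_n)\in W[\ell]$ such that $\sigma_n\in\Lambda_{\ell(n)}$ and
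\begin{equation}\label{dom}
\mu([u])\leq2^{n+1}\sigma_n([u])\qquad\text{for all }u\in\{0,1\}^{\ell(n)}.
\end{equation}

\emph{Claim.} There is an admissible $D$ such that, for almost all $n$, the set $C_n=D(\ell\rest(n+1))$ consists of measures supported in $[0,\ell(n))$ and satisfies $\|C_n\|_{\sigma_n}<4^{-n}$.

We argue by density in $W$. Let $T$ force that $\dot\sigma_n\in\Lambda_{\dot\ell(n)}$ for all $n$, and take $t_0$, $T'$ and $\sigma_s$ as in Lemma \ref{lem-decision}. For $t_0\subseteq t\in T'$ let $\mu_t$ be the limit of the measures $\sigma_{t^\frown k}$. Since $\mu_t\in W$, there is $B_t\in\F$ with $\|B_t\|_{\mu_t}<4^{-|t|}$. Enumerate $B_t$, and let $E_{t,j}$ be the convex hull of its first $j$ elements. If $t^\frown k\in T'$, put $D(t^\frown k)=E_{t,j}$, where $j\leq k$ is the largest number such that
\begin{equation}\label{choice}
\text{all elements of }E_{t,j}\text{ are supported in }[0,k)\quad\text{and}\quad\|E_{t,j}\|_{\sigma_{t^\frown k}}<4^{-|t|}.
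\end{equation}
The number $j=0$ always qualifies. For all remaining sequences $s$ put $D(s)=Q$.

For fixed $t$ and $j$, the function $\osc_{E_{t,j}}$ is continuous, so
$$\|E_{t,j}\|_{\sigma_{t^\frown k}}\longrightarrow\|E_{t,j}\|_{\mu_t}<4^{-|t|}.$$
Thus \eqref{choice} holds for almost all $k$ with $t^\frown k\in T'$. It follows that each element of $B_t$ lies in $D(t^\frown k)$ for almost all $k$. For the other $t$ we have $D(t^\frown k)=Q$ for all $k$. Hence $D$ is admissible. By Lemma \ref{lem-decision}(a) and \eqref{choice}, $T'$ forces the conclusion of the Claim for all $n\geq|t_0|$. This proves the Claim.

For almost all $n$, the function $\osc_{C_n}$ depends only on the first $\ell(n)$ coordinates. So \eqref{dom} gives $\|C_n\|_\mu\leq2^{n+1}4^{-n}$, and (B4) follows.
\end{proof}

\begin{theorem}
\label{thm-Laver}
Consider an iteration in which all iterands have the Laver property and the iterand at every stage of cofinality $\omega_1$ is Laver or Mathias forcing. Then there is a medial limit in $V_{\omega_2}$. In particular, there are medial limits in the Laver model and in the Mathias model.
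\end{theorem}

\begin{proof}
By recursion on $\alpha\in S\cup\{\omega_2\}$ we choose names for sets $\F_\alpha\in V_\alpha$ such that $\F_\alpha$ is a medial filter in $V_\alpha$ and $\F_\beta\subseteq\F_\alpha$ for $\beta\in S\cap\alpha$. The recursion takes place in $V$, so the sequence of the earlier filters belongs to $V_\alpha$. There are three cases.

If $S\cap\alpha=\emptyset$, use CH in $V_\alpha$ and Theorem \ref{thm-char}.

If $S\cap\alpha$ is unbounded in $\alpha$, let $\F_\alpha$ be generated by $\bigcup_{\beta\in S\cap\alpha}\F_\beta$. Conditions (M1) and (M2) are clear. By (I2), every measure on $2^\omega$ in $V_\alpha$ is coded in some $V_\beta$ with $\beta\in S\cap\alpha$. So (M3) follows from the absoluteness of $\|C\|_\mu$. This case includes $\alpha=\omega_2$.

Finally, suppose that $S\cap\alpha$ is nonempty and bounded in $\alpha$. Its supremum either belongs to $S$ or has countable cofinality. So there is a nondecreasing sequence $(\beta_n)_{n\in\omega}$ cofinal in $S\cap\alpha$. For each $n$, the model $V_{\beta_n+1}$ is a Laver or Mathias extension of $V_{\beta_n}$. By (I3) the extension $V_{\beta_n+1}\subseteq V_\alpha$ has the Laver property, and by (I1) CH holds in $V_\alpha$. Lemma \ref{lem-extension} therefore gives medial filters $\cH_n\supseteq\F_{\beta_n}$ in $V_\alpha$. Every convex element of $\F_\beta$, for $\beta\in S\cap\alpha$, belongs to almost all $\cH_n$. So Corollary \ref{cor-sum}, applied in $V_\alpha$, gives $\F_\alpha$.

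By Theorem \ref{thm-char}, the filter $\F_{\omega_2}$ yields a medial limit in $V_{\omega_2}$.
\end{proof}

Recall from \cite[\S538]{Fremlin} that a filter is \emph{measure-converging} if every sequence of measurable functions on a probability space which converges in measure converges almost everywhere along the filter. Rapid filters have this property.

\begin{corollary}
In the Laver model and in the Mathias model there is an ideal $\I$ such that, on every probability space, convergence $\I$-in measure coincides with $\I$-convergence almost everywhere. In particular, a measure-converging filter can exist when there are no rapid filters.
\end{corollary}

\begin{proof}
Let $m$ be a medial limit and $\I=\{A:m(\chi_A)=0\}$. A sequence $a\in[0,1]^\omega$ is $\I$-convergent to $0$ if and only if $m(a)=0$. Given measurable $f_n$ and $f$, put $g_n=\min\{|f_n-f|,1\}$. Then $f_n\to f$ $\I$-in measure if and only if $m((\int g_n)_{n\in\omega})=0$. By \eqref{bary}, this holds if and only if $m((g_n(t))_{n\in\omega})=0$ for almost every $t$.
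\end{proof}

\begin{corollary}
If ZFC is consistent, then each of the statements ``there is a rapid filter'' and ``there is a medial limit'' is consistent with the negation of the other.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor-model}(b) with Theorem \ref{thm-Laver} and Miller's theorem \cite{Miller}.
\end{proof}

\end{document}
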